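\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Av}{\mathbb{E}}

\begin{document}
\title{Triangles with one fixed side-length and one fixed vertex:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q\equiv 3\pmod 4$ and $A,B,C\subset\Fq^2$. Pham (2023) proved that if
$|A||B||C|^{1/2}\gg q^4$, then for each $\lambda\ne0$ the triangles in
$A\times B\times C$ with a side of length $\lambda$ fall into $\gg q^2$
congruence classes. Our main purpose is to give a short proof of this theorem,
self-contained apart from Weil's bound for Kloosterman sums. We replace the
incidence, packing, and spherical average estimates of earlier proofs by one
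second moment over the third vertex. This gives a stronger conclusion: a single
point of $C$ already produces $q^2/4$ classes. We also show that the exponent
$1/2$ cannot be increased, and that the theorem fails for $q\equiv1\pmod4$.
\end{abstract}

\textbf{Mathematics Subject Classification}: 52C10; 11T23

\tableofcontents

\section{Introduction}

Throughout, $q$ is an odd prime power, and the length of a segment $(a,b)$ in
$\Fq^2$ is $\|a-b\|$, where $\|x\|=x_1^2+x_2^2$. A triangle is an ordered triple
of points, possibly collinear. Two triangles are congruent if a map
$x\mapsto gx+v$, with $g\in O(2)$ and $v\in\Fq^2$, carries one to the other vertex
by vertex. For $A,B,C\subset\Fq^2$ and $\lambda\in\Fq^*$, let $T_\lambda(A,B,C)$
be the number of congruence classes of triangles $(a,b,c)\in A\times B\times C$
with $\|a-b\|=\lambda$.

\begin{question}\label{question}
How large must $A$, $B$, and $C$ be to force $T_\lambda(A,B,C)\gg q^2$ for every
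$\lambda\in\Fq^*$?
\end{question}

Pham \cite[Theorem 1.2]{Pham} gave the following answer. As usual, the constant
implied in the hypothesis is sufficiently large.

\begin{theorem}[\cite{Pham}]\label{thm:pham}
Let $q\equiv3\pmod4$, and let $A,B,C\subset\Fq^2$ satisfy
$|A||B||C|^{1/2}\gg q^4$. Then $T_\lambda(A,B,C)\gg q^2$ for every
$\lambda\in\Fq^*$. In particular, $A\times B\times C$ determines $\gg q^3$
congruence classes of triangles.
\end{theorem}

We prove it in a stronger form, with the third vertex fixed.

\begin{theorem}\label{thm:main}
Let $q\equiv3\pmod4$, and let $A,B,C\subset\Fq^2$ be nonempty sets with
$|A||B|\ge16q^3$. For every $\lambda\in\Fq^*$, there is a point $c\in C$ such that
\[
T_\lambda(A,B,\{c\})\ge\frac14\min\left\{q^2,\ \frac{|A||B||C|^{1/2}}{4q^2}\right\}.
\]
\end{theorem}

This contains Theorem \ref{thm:pham}. Indeed, if $|A||B||C|^{1/2}\ge16q^4$, then
$|A||B|\ge16q^3$ because $|C|\le q^2$, and hence $T_\lambda(A,B,C)\ge q^2/4$.
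Summing over $\lambda$ gives at least $(q-1)q^2/4$ classes in all.

Question \ref{question} is a finite field relative of the work of Furstenberg,
Katznelson, and Weiss \cite{FKW} on triangles in planar sets of positive density.
For $A=B=C$ and $q\equiv3\pmod4$, Bennett, Iosevich, and Pakianathan \cite{BIP}
showed that $|A|\gg q^{7/4}$ is enough. Bennett, Hart, Iosevich, Pakianathan, and
Rudnev \cite{BHIPR} reached the exponent $8/5$ for the total number of classes,
with no side prescribed. Theorem \ref{thm:pham} recovers that exponent for each
prescribed side.

Pham's proof turns the segments of length $\lambda$ into a family of rigid
motions. It bounds the union of the images of $C$ under this family by means of
the point--rigid motion incidence theorem of Pham and Yoo \cite{PY}. The simplest
earlier route that we know replaces the incidence theorem by a direct $L^2$
estimate for this union. It is due to Iosevich, Mattila, Palsson, Pham, Pham,
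Senger, and Shen \cite[Section 5]{IMPPSS}, and is the work closest to ours; see
also Cheong, Pham, and Shen \cite[Section 1.3 and Appendix B]{CPS}. Both routes
depend on a bound for the averages of $|\widehat C|^2$ over circles, which Chapman,
Erdo\u{g}an, Hart, Iosevich, and Koh \cite{CEHIK} obtained by duality from an
extension theorem.

Our idea is to set $C$ aside. View the plane as the field $\mathbb{F}_{q^2}$, and
describe a triangle $(a,b,c)$ by its shape $(c-a)/(b-a)$. Given $n$ bases $(a,b)$
of length $\lambda$ and a point $c$, count the pairs of bases that form the same
shape with $c$. This count exceeds its least possible value $n^2/q^2$ by at most
$n$ on average over $c$, since two lines meet at most once. The root mean square
of the excess is at most $\sqrt3$ times its mean, since two circles meet at most
twice. Thus every large set $C$ contains a point with small excess, and this is the
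only use we make of $C$. There is no union of images to estimate, no averaging over
$O(2)$, and no Fourier transform of $C$ or duality step.

The tools are classical. The bound for the mean is Kaufman's argument from
projection theory \cite{Kaufman}. Lemma \ref{lem:four} is the fourth moment
inequality of Cooke \cite{Cooke} and Zygmund \cite{Zygmund}. Its finite field form
is the extension estimate behind \cite{CEHIK} (see \cite{MT,IK}), so we share this
ingredient with the earlier proofs; the simplification comes from applying it
directly to the excess. Lemma \ref{lem:two} is a weak form of a lemma in
\cite{BIP}, and Lemma \ref{lem:bases} is due to Iosevich and Rudnev \cite{IR} and
Shparlinski \cite{Sh}. All three lemmas are proved below, in a few lines each.

We add two examples, which the proof does not need. The sharpness example in
\cite{Pham} has $|C|=1$, so it does not test the exponent of $|C|$. At the end of
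Section \ref{sec:triangles} we show that this exponent is optimal. Pham also asked
whether Theorem \ref{thm:pham} holds for $q\equiv1\pmod4$. In Section
\ref{sec:split} we show that it does not.

\section{Collisions between shapes}\label{sec:collisions}

In this section and the next, $q\equiv3\pmod4$. We identify $(x_1,x_2)\in\Fq^2$
with $x_1+ix_2$ in the field $F=\Fq(i)$, where $i^2=-1$. Then $\|x\|=x\cdot x^q$
is the field norm. It is multiplicative and vanishes only at $0$, and each circle
$S_\mu=\{x\colon\|x\|=\mu\}$ with $\mu\in\Fq^*$ has $q+1$ points. Fix a nontrivial
additive character $\chi$ of $\Fq$. Then $\psi(x)=\chi(x+x^q)$ is a nontrivial
additive character of $F$. We write $\Av$ for the average over $c\in F$.

\begin{lemma}\label{lem:two}
For $d\in F^*$ and $\alpha,\beta\in\Fq$, at most two points $x\in F$ satisfy
$\|x\|=\alpha$ and $\|x-d\|=\beta$.
\end{lemma}
\begin{proof}
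After dividing by $d$, we may assume that $d=1$. Then $x\cdot x^q=\alpha$ and
$x+x^q=\alpha+1-\beta$, so $x$ is a root of $X^2-(\alpha+1-\beta)X+\alpha$.
\end{proof}

\begin{lemma}\label{lem:four}
If $\mu\in\Fq^*$ and $f(c)=\sum_{s\in S_\mu}w_s\psi(sc)$ with $w_s\in\mathbb{C}$,
then $\Av|f|^4\le3\,(\Av|f|^2)^2$.
\end{lemma}
\begin{proof}
Put $W=\sum_s|w_s|^2=\Av|f|^2$. We have
\[
|f(c)|^2=W+\sum_{d\ne0}\Big(\sum_{s-t=d}w_s\overline{w_t}\Big)\psi(dc),
\]
and each inner sum has at most two terms by Lemma \ref{lem:two}. Parseval's
identity therefore gives
$\Av|f|^4\le W^2+2\sum_{s\ne t}|w_s|^2|w_t|^2\le3W^2$.
\end{proof}

For a pair $e=(a,b)$ of distinct points, define the \emph{shape} of the triangle
$(a,b,c)$ by
\[
z_e(c)=\frac{c-a}{b-a}\in F.
\]
The next theorem is the main step.

\begin{theorem}\label{thm:collisions}
Let $\lambda\in\Fq^*$, and let $E$ be a set of $n$ pairs $(a,b)\in F^2$ with
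$\|a-b\|=\lambda$. Put
\[
M(c)=\#\{(e,e')\in E^2\colon z_e(c)=z_{e'}(c)\},\qquad D(c)=M(c)-\frac{n^2}{q^2}.
\]
Then $\Av D^2\le3n^2$.
\end{theorem}
\begin{proof}
The affine map $z_e$ determines $e$, since $a=z_e^{-1}(0)$ and $b=z_e^{-1}(1)$.
Two distinct affine maps agree at no more than one point. Hence
$\sum_cM(c)\le q^2n+n^2$, that is, $\Av D\le n$.

By the orthogonality of characters,
\[
M(c)=\sum_{\xi\in F}|f_\xi(c)|^2,\qquad\text{where}\quad
f_\xi(c)=\frac1q\sum_{e\in E}\psi\big(\xi z_e(c)\big).
\]
Since $f_0=n/q$, we have $D=\sum_{\xi\ne0}|f_\xi|^2$. For $\xi\ne0$, each term of
$f_\xi$ is a constant multiple of $\psi(sc)$, where $s=\xi/(b-a)$ lies on the
circle $S_{\|\xi\|/\lambda}$. The triangle inequality in $L^2$ and Lemma
\ref{lem:four} now give
\[
(\Av D^2)^{1/2}\le\sum_{\xi\ne0}\big(\Av|f_\xi|^4\big)^{1/2}
\le\sqrt3\sum_{\xi\ne0}\Av|f_\xi|^2=\sqrt3\,\Av D\le\sqrt3\,n.\qedhere
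\]
\end{proof}

\section{Triangles with a fixed side-length and vertex (Theorem \ref{thm:main})}
\label{sec:triangles}

It remains to supply enough bases. For this we use Weil's bound \cite{Weil},
\cite[Theorem 5.45]{LN}:
\begin{equation}\label{eq:weil}
\Big|\sum_{u\in\Fq^*}\chi(u+\mu/u)\Big|\le2\sqrt q\qquad\text{for all }\mu\in\Fq^*.
\end{equation}

\begin{lemma}\label{lem:bases}
If $|A||B|\ge16q^3$ and $\lambda\in\Fq^*$, then the number $n$ of pairs
$(a,b)\in A\times B$ with $\|a-b\|=\lambda$ is at least $|A||B|/(2q)$.
\end{lemma}
\begin{proof}
For $\mu\in\Fq^*$ and $t\in\Fq$, we have
\[
\#\{x\in S_\mu\colon x+x^q=t\}+\#\{u\in\Fq^*\colon u+\mu/u=t\}=2.
\]
Indeed, the left side is $2+0$, $1+1$, or $0+2$ according as $X^2-tX+\mu$ has
zero, one, or two distinct roots in $\Fq$. Multiplying by $\chi(t)$ and summing over
$t$ gives $\sum_{x\in S_\mu}\psi(x)=-\sum_{u\ne0}\chi(u+\mu/u)$.

Write $\widehat U(\xi)=\sum_{x\in U}\psi(\xi x)$. For $\xi\ne0$ we have
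$\xi S_\lambda=S_{\lambda\|\xi\|}$, so $|\widehat{S_\lambda}(\xi)|\le2\sqrt q$ by
\eqref{eq:weil}. Separating $\xi=0$, and applying Cauchy--Schwarz and Parseval to
the other terms, we obtain
\[
n=\frac1{q^2}\sum_{\xi\in F}\widehat A(\xi)\widehat{S_\lambda}(\xi)\overline{\widehat B(\xi)}
\ge\frac{(q+1)|A||B|}{q^2}-2\sqrt{q|A||B|}\ge\frac{|A||B|}{2q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:collisions} to
$E=\{(a,b)\in A\times B\colon\|a-b\|=\lambda\}$. Since
$\sum_{c\in C}D(c)^2\le3q^2n^2$, some $c\in C$ satisfies
\[
M(c)\le\frac{n^2}{q^2}+\frac{2qn}{|C|^{1/2}}.
\]
By Cauchy--Schwarz and Lemma \ref{lem:bases}, the number of distinct shapes
$z_e(c)$ with $e\in E$ is at least
\[
\frac{n^2}{M(c)}\ge\frac12\min\left\{q^2,\ \frac{n|C|^{1/2}}{2q}\right\}
\ge\frac12\min\left\{q^2,\ \frac{|A||B||C|^{1/2}}{4q^2}\right\}.
\]
The shape $z$ of $(a,b,c)$ satisfies $\|z\|=\|c-a\|/\lambda$ and
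$\|z-1\|=\|c-b\|/\lambda$. Congruent triangles have the same side-lengths, so by
Lemma \ref{lem:two} each class accounts for at most two shapes. The theorem
follows.
\end{proof}

\textbf{Sharpness:} The following example combines a subgroup of rotations, as in
\cite{Pham}, with a subfield construction in the spirit of Murphy and Petridis
\cite{MP}. Let $q=p^3$ with $p\equiv3\pmod4$ prime, and let
$\tau\colon F\to\mathbb{F}_{p^2}$ be the trace map. Let $U$ be the subgroup of
order $p+1$ in $\mathbb{F}_{p^2}^*$. Since $p+1$ divides $q+1$, multiplication by
an element of $U$ is a rotation. Let $Y\subset\mathbb{F}_{p^2}^*$ be a union of
$m=\lfloor p/\log p\rfloor$ cosets of $U$, and set
\[
A=C=\ker\tau,\qquad B=\tau^{-1}(Y).
\]
Then $|A|=|C|=p^4$ and $|B|=m(p+1)p^4$. Every triangle in $A\times B\times C$ is a
translate of one in $A\times B\times\{0\}$, and $U$ acts freely on the latter set.
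So there are at most $|A||B|/(p+1)=(m/p)q^3=o(q^3)$ classes. On the other hand,
for each fixed $\theta>1/2$,
\[
\frac{|A||B||C|^{\theta}}{q^4}\ge\frac mp\,p^{4\theta-2}\longrightarrow\infty
\qquad\text{as }p\to\infty.
\]
Thus $|C|^{1/2}$ cannot be replaced by $|C|^\theta$ in Theorem \ref{thm:pham}.

\section{Discussion of the case $q\equiv1\pmod4$}\label{sec:split}

When $q\equiv1\pmod4$, the circle of radius zero is a pair of lines, and Lemma
\ref{lem:four} fails on it. We show that Theorem \ref{thm:pham} fails as well.

Choose linear coordinates in which $\|(x_1,x_2)\|=x_1x_2$. The maps
$(x_1,x_2)\mapsto(tx_1,x_2/t)$, $t\in\Fq^*$, are then rotations. Let $q$ be large,
let $\gamma$ generate $\Fq^*$, and put $m=\lceil q^{7/8}\rceil$. Define
\[
H=\{\gamma,\gamma^2,\ldots,\gamma^m\},\qquad A=B=H\times\Fq,\qquad C=\{0\}\times\Fq.
\]
Then $|A||B||C|^{1/2}=m^2q^{5/2}\ge q^{17/4}$. A translation followed by a rotation
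carries any triangle in $A\times B\times C$ to one of the form
\[
\big((1,x),\ (h,y),\ (0,0)\big),\qquad h\in H/H,\quad x,y\in\Fq.
\]
The ratio set $H/H$ has fewer than $2m$ elements, so there are at most
$2mq^2=o(q^3)$ classes in total. The side-lengths of this triangle are $x$, $hy$,
and $(1-h)(x-y)$. For fixed $h$ and $\lambda\ne0$, each of them equals $\lambda$ for
at most $q$ pairs $(x,y)$. Hence at most $6mq=o(q^2)$ classes have a side of length
$\lambda$, and both conclusions of Theorem \ref{thm:pham} are false for these sets.

\end{document}
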